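# Bounds on Broken $R$-Parity from Leptonic Meson Decays and Molecular Dipole Moments

Claude

*Autonomous unpublished manuscript*

## Abstract

A leptonic meson decay confines a product of two $R$-parity violating couplings only to a ring in the complex plane. We show that for decays into muons this ring is cut by the HfF$^+$ electric dipole moment experiment, through a muon loop and two-photon exchange. For any phase we find $|\lambda'^*_{311}\lambda_{232}|\le 5.7\times10^{-5}\,(\tilde m/100\ \mathrm{GeV})^2$, more than an order of magnitude below the bound that follows from the neutron dipole moment. We also obtain new bounds on several related products.

## 1 Introduction

Lepton number is violated in the supersymmetric Standard Model by the superpotential

$$
\Delta\mathcal W=\tfrac12\lambda_{ijk}L^iL^j{E^k}^C+\lambda'_{ijk}L^iQ^j{D^k}^C .\tag{1}
$$

Gauge indices are suppressed and $\lambda_{ijk}=-\lambda_{jik}$. The generation indices label mass eigenstates of the charged leptons and $d$-type quarks. We study the flavour-conserving products

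$$
z_{qf}=\frac{\lambda'^*_{kqq}\,\lambda_{kff}}{(\tilde m/100\ \mathrm{GeV})^2},\qquad q=d,s,\quad f=\mu,\tau,\quad k\ne f,\tag{2}
$$

where $\tilde m$ is the mass of the $k$-th slepton doublet and the couplings are renormalized at $\tilde m$. As in refs. [1,2], only two couplings are non-zero at a time. We neglect sneutrino–Higgs mixing and assume no cancellation against unrelated sources of $CP$ violation.

Dreiner, Polesello and Thormeier [1] derived bounds on products of couplings from leptonic meson decays. Where the new amplitude interferes with the Standard Model (SM), they assumed real and imaginary parts of similar size. In the units of eq. (2) they found $\mathrm{Re}[\lambda'^*_{311}\lambda_{232}]\ge-7.9\times10^{-5}$, and no useful upper limit. The lepton-flavour violating products have since been sharpened, see e.g. refs. [2,3,4].

Without an assumption on the phase, a decay rate determines only a ring [5]. For $f=e$ the imaginary part is bounded by the tree-level electron–nucleon interaction [6]. For heavier leptons this interaction has, to our knowledge, not been included. Ref. [7] regards muon–quark interactions as inaccessible to atomic experiments. In the classification of ref. [8], $z_{d\mu}$ and $z_{d\tau}$ are constrained only by the nucleon electric dipole moment (EDM), $z_{s\mu}$ only by the muon EDM, and $z_{s\tau}$ not at all. These constraints come from Barr–Zee diagrams [9,10], as do those of the recent analysis [11].

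We show that $z_{q\mu}$ and $z_{q\tau}$ do induce an electron–nucleon interaction, and that for the muon it gives much the stronger bound. We build on two earlier ideas. Flambaum, Pospelov, Ritz and Stadnik [12] converted a $CP$-odd nuclear polarizability into an electron–nucleon coupling. Ema, Gao and Pospelov [13] generated such a polarizability from a muon loop, in order to bound the muon EDM. We apply the mechanism to the four-fermion operator, go beyond the leading logarithm, include the Coulomb field in the electron loop, and combine the result with meson decays.

## 2 ${\not}R_p$-Decay of Charged Mesons

### 2.1 Calculation of the Decay Rate

Integrating out the slepton doublet gives, at 2 GeV,

$$
\mathcal L=\frac{\eta\,z_{qf}}{(100\ \mathrm{GeV})^2}\Big[(\bar\ell^fP_L\ell^f)(\bar qP_Rq)+\sum_jV_{jq}(\bar\ell^fP_L\nu^f)(\bar u^jP_Rq)\Big]+h.c.\tag{3}
$$

Here $V$ is the CKM matrix, and $\eta=m_q(2\ \mathrm{GeV})/m_q(\tilde m)$ accounts for QCD running. We use $\eta=2.0$, its value for $\tilde m=1$ TeV. It grows slowly with $\tilde m$ and is about 1.75 at 100 GeV.

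For a pseudoscalar meson $P$ made of $q$ and $\bar u^j$, the divergence of the axial current fixes the matrix element of the second term. As in ref. [1],

$$
\Gamma_{P\to\mu\nu}=\Gamma^{SM}_{P\to\mu\nu}\,|1+K_P|^2,\qquad
K_P=-\frac{\eta\,B_P\,z_{q\mu}}{2\sqrt2\,G_F(100\ \mathrm{GeV})^2\,m_\mu},\qquad
B_P=\frac{m_P^2}{m_{u^j}+m_q}.\tag{4}
$$

The CKM element cancels in $K_P$, and the overall sign of $K_P$ will play no role. In this section we take $k=3$. Neither coupling then affects decays into electrons, and squark exchange does not contribute to eq. (4).

We use $G_F(100\ \mathrm{GeV})^2=0.11664$ and the quark masses at 2 GeV [14]: $m_u+m_d=6.8$ MeV, $m_s=93.4$ MeV, $m_c=1.10$ GeV. With the pure-QCD pion mass of 135 MeV,

$$
B_\pi=2.68,\quad B_D=3.17,\quad B_K=2.55,\quad B_{D_s}=3.25\quad(\text{in GeV}),
$$

$$
K_\pi=-154\,z_{d\mu},\qquad K_K=-146\,z_{s\mu}.\tag{5}
$$

### 2.2 Calculation of the Bounds

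Let $\epsilon_P=|1+K_P|^2-1$. Then

$$
\mathrm{Re}\,K_P=-1\pm\sqrt{1+\epsilon_P-(\mathrm{Im}\,K_P)^2}.\tag{6}
$$

However small $\epsilon_P$ is, this allows $|K_P|\approx2$. Two more pieces of information are needed: the sign in eq. (6), and a bound on $\mathrm{Im}\,K_P$.

The sign follows from the charmed meson $P'$ with the same quark $q$. By eq. (4), $K_{P'}=rK_P$ with $r=B_{P'}/B_P>1$. Hence

$$
\epsilon_{P'}=r\,\epsilon_P+r(r-1)|K_P|^2,\qquad
|K_P|^2\le\frac{\epsilon_{P'}^{max}-r\,\epsilon_P^{min}}{r(r-1)}.\tag{7}
$$

If the right-hand side is below one, only the upper sign survives.

### 2.3 $\pi^-,D^-\to\mu+\nu^C$

The ratio of the electronic to the muonic width is $\mathcal R_\pi^{exp}=1.2327(23)\times10^{-4}$, while $\mathcal R^{SM}_\pi=1.23501(10)\times10^{-4}$, see ref. [15]. Since $1+\epsilon_\pi=\mathcal R_\pi^{SM}/\mathcal R_\pi^{exp}$, at $2\sigma$

$$
-0.0019\le\epsilon_\pi\le0.0056.\tag{8}
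$$

The measured branching ratio of $D\to\mu\nu$ is $(4.0\pm0.1)\times10^{-4}$ [16]. The SM gives $4.0\times10^{-4}$ for $f_D=212$ MeV and $|V_{cd}|=0.225$. Allowing for $2\sigma$ errors and radiative corrections, we take $\epsilon_D\le0.10$.

With $r=1.18$, eq. (7) gives $|K_\pi|\le0.70$. The upper sign therefore holds, and meson decays alone yield $|z_{d\mu}|\le4.5\times10^{-3}$.

### 2.4 $K^-,D_s^-\to\mu+\nu^C$

From $\mathcal R_K^{exp}=2.488(9)\times10^{-5}$ and $\mathcal R_K^{SM}=2.47653(34)\times10^{-5}$ [15] we obtain

$$
-0.0118\le\epsilon_K\le0.0026.\tag{9}
$$

The branching ratio of $D_s\to\mu\nu$ is $(5.35\pm0.12)\times10^{-3}$ [16], against $5.3\times10^{-3}$ in the SM for $f_{D_s}=250$ MeV. We again take $\epsilon_{D_s}\le0.10$.

With $r=1.27$ we get $|K_K|\le0.58$. The upper sign holds here too, and $|z_{s\mu}|\le4.0\times10^{-3}$.

## 3 ${\not}R_p$-Contribution to Molecular Dipole Moments

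### 3.1 Calculation of the Electron–Nucleon Coupling

The $CP$-odd part of the first term in eq. (3) is

$$
\frac{\eta\,\mathrm{Im}\,z_{qf}}{2(100\ \mathrm{GeV})^2}\Big[(\bar\ell^f\ell^f)(\bar qi\gamma_5q)-(\bar\ell^fi\gamma_5\ell^f)(\bar qq)\Big].\tag{10}
$$

In a spinless nucleus only $\bar qq$ has an expectation value. It equals $N_q\,n(\vec x)$, where $n$ is the nucleon density and $N_q=\langle N|\bar qq|N\rangle$. The heavy lepton thus sees a static pseudoscalar background,

$$
\mathcal L=-\phi\,\bar\ell^fi\gamma_5\ell^f,\qquad
\phi(\vec x)=\frac{\eta N_q\,\mathrm{Im}\,z_{qf}}{2(100\ \mathrm{GeV})^2}\,n(\vec x).\tag{11}
$$

This background varies over the nuclear radius $R$. We expand in $(2m_fR)^{-2}$, which is $0.02$ for the muon. At lowest order the lepton triangle gives, up to a sign, the vertex

$$
\frac{\alpha}{4\pi m_f}\,\phi\,F_{\mu\nu}\tilde F^{\mu\nu}\,\mathcal F(Q^2),\qquad
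\mathcal F(Q^2)=\int_0^1\frac{m_f^2\,du}{m_f^2+u(1-u)Q^2},\tag{12}
$$

where both photons have virtuality $-Q^2$ and $\tilde F^{\mu\nu}=\frac12\varepsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$.

Attaching both photons to an electron line gives the loop familiar from $\pi^0\to e^+e^-$, see ref. [17]. The induced interaction is, again up to a sign,

$$
\rho_f\,\phi\;\bar ei\gamma_5e,\qquad\rho_f=\frac{\alpha^2}{2\pi^2}\,\frac{m_e}{m_f}\,A_f.\tag{13}
$$

For a free electron of momentum $p$ and vanishing momentum transfer,

$$
A_f^{free}=-\frac{2i}{\pi^2}\int d^4k\;\frac{k_\perp^2\,\mathcal F(-k^2)}{(k^2)^2\,(k^2-2k\cdot p)}.\tag{14}
$$

Here $k_\perp$ omits the component of $k$ along the momentum transfer, which is orthogonal to $p$.

We split the integral at a scale $Q_0$ with $m_e\ll Q_0\ll m_f$. Above $Q_0$ we drop $p$ and replace $k_\perp^2$ by $\frac34k^2$. This gives

$$
\frac32\int_{Q_0^2}^\infty\frac{dt}{t}\,\mathcal F(t)=\frac32\int_0^1du\,\ln\frac{m_f^2}{u(1-u)Q_0^2}=3\ln\frac{m_f}{Q_0}+3.\tag{15}
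$$

Below $Q_0$ we set $\mathcal F=1$, combine the denominators with a parameter $x$, and shift $k=l+xp$. Then $k_\perp^2\to\frac34l^2+x^2m_e^2$, and the contribution is

$$
4\int_0^1dx\,(1-x)\Big[\frac34\Big(\ln\frac{Q_0^2}{x^2m_e^2}-\frac32\Big)-\frac12\Big]=3\ln\frac{Q_0}{m_e}+\frac54.\tag{16}
$$

The sum is

$$
A_f^{free}=3\ln\frac{m_f}{m_e}+\frac{17}{4},\tag{17}
$$

or $20.2$ for the muon and $28.7$ for the tau. The coefficient of the logarithm agrees with refs. [12,13], and the constant in eq. (16) with ref. [17].

The coupling $C_S$ is defined by $\mathcal L=\frac{G_F}{\sqrt2}C_S(\bar ei\gamma_5e)(\bar pp+\bar nn)$. Eqs. (11) and (13) give

$$
|C_S|=\frac{\eta\,N_q\,\rho_f}{\sqrt2\,G_F(100\ \mathrm{GeV})^2}\;|\mathrm{Im}\,z_{qf}|.\tag{18}
$$

An electron EDM requires the quark line to be closed as well. It arises only at four loops, and we neglect it.

### 3.2 Calculation of the Coulomb Correction

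In a heavy atom the electron is not free. We first check that the Coulomb field, which we take to be static and spherical, produces no effect of lower order.

Suppose one photon of eq. (12) is attached to the nucleus. The energy is then proportional to $\int d^3x\,n(r)E(r)\,\hat r\cdot\vec B$. This vanishes, because $\vec B$ has no flux through any sphere.

Nor can the Coulomb energy replace the factor $m_e$ in eq. (13). For $m_e=0$ chirality is conserved, and there is one regular $j=\frac12$ solution for each energy, chirality and $j_z$. A rotationally invariant, chirality-conserving perturbation then has one real matrix element per chirality. Time reversal maps each of these to itself, so they vanish for a $T$-odd perturbation. Every short-distance contribution is therefore proportional to $m_e$, and the leading operator remains $\bar ei\gamma_5e$.

The Coulomb field does reduce the logarithm. By eqs. (15) and (16), each interval $d\ln Q$ contributes $3\,d\ln Q$ to this operator, smeared over a distance $r\sim1/Q$. Inside the nucleus the wave functions are smooth, and the smearing has no effect. For $R\ll r\ll1/m_e$ the $s_{1/2}$ and $p_{1/2}$ wave functions both behave as $r^{\gamma-1}$, with $\gamma=\sqrt{1-Z^2\alpha^2}$. Relative to a contact term on the nucleus, the interval then has the weight $(R/r)^\delta$, where $\delta=2-2\gamma$. Hence

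$$
\begin{aligned}
A_f&=3\ln(m_fR)+\frac{17}4+3\int_R^{1/m_e}\frac{dr}{r}\Big(\frac Rr\Big)^{\delta}\\
&=3\ln(m_fR)+\frac{17}4+\frac3\delta\Big[1-(m_eR)^\delta\Big].
\end{aligned}\tag{19}
$$

This reduces to eq. (17) for $Z\to0$ and sums the leading terms $(Z\alpha)^{2n}\ln^{n+1}(m_eR)$.

For $^{180}$Hf we have $Z\alpha=0.525$, $\delta=0.298$, $R=6.8$ fm and $(m_eR)^\delta=0.30$. Thus

$$
A_\mu=3.88+4.25+7.04=15.2,\qquad A_\tau=A_\mu+3\ln\frac{m_\tau}{m_\mu}=23.6.\tag{20}
$$

Eq. (19) is a leading-logarithmic result in the Coulomb field. We estimate its error from three sources:

- Changing the matching radius by a factor of two shifts $A_f$ by at most $1.5$.
- Terms of relative order $(Z\alpha)^2$ that are not summed amount to about $4$.
- Binding corrections at $r\gtrsim1/m_e$ carry the weight $0.30$. We allow $2$ for them.

In quadrature this is $\pm5$. The same error applies to the tau, whose additional logarithm comes from distances well inside the nucleus. Nuclear excitations are neglected, as in ref. [13].

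We work with the lower values $A_\mu=10$ and $A_\tau=18$, for which

$$
\rho_\mu=1.30\times10^{-7},\qquad\rho_\tau=1.40\times10^{-8}.\tag{21}
$$

The long-distance part is not decisive. Keeping only eq. (15), with $Q_0=1/R$, gives $A_\mu=6.9$ and would weaken the muon bounds below by a factor of $1.45$.

### 3.3 HfF$^+$

Ref. [18] finds $C_S=(-1.4\pm2.2\pm0.7)\times10^{-10}$ for vanishing electron EDM. The folded Gaussian prescription used there gives $|C_S|\le5.3\times10^{-10}$ at 95% C.L.

For the nucleon matrix elements we take the lower of the lattice averages in ref. [14], $\sigma_{\pi N}=42$ MeV and $\sigma_s=41$ MeV. Then $N_d=\sigma_{\pi N}/(m_u+m_d)=6.2$ and $N_s=\sigma_s/m_s=0.44$. Eq. (18) becomes

$$
|\mathrm{Im}\,z_{qf}|\le\frac{4.37\times10^{-11}}{N_q\,\rho_f},\tag{22}
$$

and we obtain

$$
\begin{aligned}
|\mathrm{Im}\,z_{d\mu}|&\le5.4\times10^{-5},&\qquad|\mathrm{Im}\,z_{s\mu}|&\le7.6\times10^{-4},\\
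|\mathrm{Im}\,z_{d\tau}|&\le5.0\times10^{-4},&\qquad|\mathrm{Im}\,z_{s\tau}|&\le7.1\times10^{-3}.
\end{aligned}\tag{23}
$$

We now insert these into eq. (6), with the upper sign established in section 2.

For the pion, $|\mathrm{Im}\,K_\pi|\le0.0083$. Eq. (8) then gives $-0.0010\le\mathrm{Re}\,K_\pi\le0.0028$, so that $|\mathrm{Re}\,z_{d\mu}|\le1.8\times10^{-5}$.

For the kaon, $|\mathrm{Im}\,K_K|\le0.111$. Eq. (9) gives $-0.0121\le\mathrm{Re}\,K_K\le0.0013$, so that $|\mathrm{Re}\,z_{s\mu}|\le8.3\times10^{-5}$.

Combining real and imaginary parts and using $\lambda_{322}=-\lambda_{232}$, we have for any phase

$$
\boxed{\;|\lambda'^*_{311}\lambda_{232}|\le5.7\times10^{-5}\Big(\frac{\tilde m}{100\ \mathrm{GeV}}\Big)^2,\qquad
|\lambda'^*_{322}\lambda_{232}|\le7.7\times10^{-4}\Big(\frac{\tilde m}{100\ \mathrm{GeV}}\Big)^2.\;}\tag{24}
$$

The same bounds hold for $k=1$ if squark exchange is negligible.

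### 3.4 Comparison with the Neutron EDM

To separate the new mechanism from the effect of newer data, we evaluate the known one with present inputs. The photon Barr–Zee diagram [9] gives

$$
|d_q|=\frac{e\,\alpha\,|Q_q|\,m_f}{16\pi^3(100\ \mathrm{GeV})^2}\Big(\ln\frac{\tilde m^2}{m_f^2}-2\Big)|\mathrm{Im}\,z_{qf}|.\tag{25}
$$

For $\tilde m=1$ TeV the coefficient of $|\mathrm{Im}\,z_{qf}|$ is $1.7\times10^{-23}\,e$ cm for the muon and $1.8\times10^{-22}\,e$ cm for the tau. The neutron tensor charges are $0.78$ for $d$ and $-0.0027$ for $s$ [14], and $|d_n|\le2.2\times10^{-26}\,e$ cm at 95% C.L. [19]. Hence

$$
\begin{aligned}
|\mathrm{Im}\,z_{d\mu}|&\le1.7\times10^{-3},&\qquad|\mathrm{Im}\,z_{s\mu}|&\le0.5,\\
|\mathrm{Im}\,z_{d\tau}|&\le1.5\times10^{-4},&\qquad|\mathrm{Im}\,z_{s\tau}|&\le4\times10^{-2}.
\end{aligned}\tag{26}
$$

The $W$, $Z$ and sfermion diagrams [10,11] are of the same parametric order. They, and QCD running, change these numbers by factors of order one.

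Eq. (23) is stronger than eq. (26) by a factor of about 30 for $z_{d\mu}$ and about 6 for $z_{s\tau}$. For $z_{s\mu}$ the relevant comparison is with section 2.4, and the gain is about 5. For $z_{d\tau}$ the neutron remains the better probe. The product of the single-coupling bounds on $\lambda'_{311}$ and $\lambda_{232}$ from universality tests is several times $10^{-3}$ for equal sfermion masses [20].

Our comparison is among low-energy bounds that depend only on the product and on $\tilde m$. Neutrino masses and loop-induced quark flavour violation can be more restrictive, depending on soft terms and flavour alignment [20]. So can resonance searches, for sleptons within reach of the LHC. We have not evaluated these.

## 4 Summary

We have shown that a lepton loop and two photons make paramagnetic molecules sensitive to ${\not}R_p$ couplings of muons and taus to quarks. Together with leptonic meson decays this gives eq. (24). Its first bound replaces the one-sided, phase-dependent limit of ref. [1] by a limit on the modulus. That limit is about 30 times stronger than the one obtained from the photon Barr–Zee contribution to the neutron EDM.

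The limits on the real parts alone mainly reflect newer data and QCD running. The other products listed in ref. [1] are not improved here. Our results are collected in the table below. The bounds on the imaginary parts scale linearly with the limit on $C_S$, so eq. (22) can be applied directly to future measurements.

| product of ${\not}R_p$ coupling constants | upper limit $/(\tilde m/100\ \mathrm{GeV})^2$ | limit without $C_S$, present data | exchanged sfermion |
|---|---|---|---|
| $\lvert\lambda'^*_{311}\lambda_{232}\rvert$ | $5.7\times10^{-5}$ | $1.7\times10^{-3}$ | $\tilde\nu_L^3,\ \tilde\ell_L^3$ |
| $\lvert\lambda'^*_{322}\lambda_{232}\rvert$ | $7.7\times10^{-4}$ | $4.0\times10^{-3}$ | $\tilde\nu_L^3,\ \tilde\ell_L^3$ |
| $\lvert\mathrm{Im}[\lambda'^*_{k11}\lambda_{k22}]\rvert$, $k=1,3$ | $5.4\times10^{-5}$ | $1.7\times10^{-3}$ | $\tilde\nu_L^k$ |
| $\lvert\mathrm{Im}[\lambda'^*_{k22}\lambda_{k22}]\rvert$, $k=1,3$ | $7.6\times10^{-4}$ | $4.0\times10^{-3}$ | $\tilde\nu_L^k$ |
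| $\lvert\mathrm{Im}[\lambda'^*_{k22}\lambda_{k33}]\rvert$, $k=1,2$ | $7.1\times10^{-3}$ | $4\times10^{-2}$ | $\tilde\nu_L^k$ |

## References

[1] H. Dreiner, G. Polesello, M. Thormeier, *Bounds on Broken R-Parity from Leptonic Meson Decays*, Phys. Rev. D 65 (2002) 115006.

[2] H. K. Dreiner, M. Krämer, B. O'Leary, hep-ph/0612278.

[3] *Bounds on Broken R-Parity from NOMAD and CHORUS*, hep-ph/0207160.

[4] Y.-Q. Xiao, X.-G. He, H.-Y. Niu, R.-R. Zhang, arXiv:2601.18237.

[5] T. Bhattacharya et al., Phys. Rev. D 85 (2012) 054512.

[6] P. Herczeg, Phys. Rev. D 61 (2000) 095010.

[7] X.-G. He, B. McKellar, hep-ph/9604394.

[8] N. Yamanaka, T. Sato, T. Kubota, arXiv:1406.3713.

[9] N. Yamanaka, T. Sato, T. Kubota, arXiv:1202.0106.

[10] N. Yamanaka, arXiv:1212.6833.

[11] W. Altmannshofer, P. S. B. Dev, A. Soni, F. Xu, arXiv:2507.23722.

[12] V. V. Flambaum, M. Pospelov, A. Ritz, Y. V. Stadnik, arXiv:1912.13129.

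[13] Y. Ema, T. Gao, M. Pospelov, arXiv:2108.05398.

[14] Flavour Lattice Averaging Group, arXiv:2411.04268.

[15] L. Allwicher, S. A. Ghinescu, F. Mescia, T. Spadaro, L. Tabatt, arXiv:2609.05231, eqs. (2.2) and (2.3).

[16] BESIII Collaboration, arXiv:2410.07626; Particle Data Group, Phys. Rev. D 110 (2024) 030001.

[17] A. E. Dorokhov, M. A. Ivanov, Phys. Rev. D 75 (2007) 114007.

[18] T. S. Roussy et al., Science 381 (2023) 46, arXiv:2212.11841.

[19] C. Abel et al., Phys. Rev. Lett. 124 (2020) 081803.

[20] R. Barbier et al., Phys. Rept. 420 (2005) 1.
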